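\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
A PENROSE INEQUALITY WITH ANGULAR MOMENTUM\\
IN THREE-DIMENSIONAL DILATON GRAVITY THEORIES\\
\vskip 5mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The static and rotating black holes of three-dimensional Brans-Dicke gravity with a cosmological constant are shown to have the least mass compatible with their horizon length and angular momentum, for every $\omega\geq-1$. They are compared with all initial data that have the same asymptotics, obey the dominant energy condition and have a trapped inner boundary. No symmetry or slicing condition is assumed. The range includes low energy string theory and four-dimensional General Relativity with a hypersurface-orthogonal Killing vector. In the latter case we obtain the sharp Penrose inequality with momentum for toroidal black holes. For $\omega<-2$ the inequality is shown to be false.
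\end{abstract}

\section*{1. Introduction}

If gravitational collapse ends in a stationary black hole, and the horizon area grows on the way, then the initial mass cannot be less than that of the stationary black hole with the initial area. This is the Penrose inequality \cite{pen}. It turns the mass formula of one exact solution into a statement about all solutions of the theory.

In asymptotically flat General Relativity the inequality was proved for time-symmetric data by Huisken and Ilmanen and by Bray \cite{hib}. Proofs for general data, for a spherical anti-de Sitter infinity, and for axisymmetric data with angular momentum have recently been announced \cite{oai}.

In three dimensions, S\'a, Kleber and Lemos \cite{skl} found static black holes of Brans-Dicke gravity and computed their masses. They used a restricted circularly symmetric ansatz and left open what other black holes the theories contain. S\'a and Lemos \cite{sl} added rotation. For $\omega=0$ these solutions are the toroidal black holes of four-dimensional General Relativity \cite{lem}.

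Less is known about the Penrose inequality in this setting. For a toroidal infinity the sharp time-symmetric inequality has been proved for graphs \cite{graph}, and the theorem of Lee and Neves \cite{ln} concerns nonpositive mass. Alaee, Hung and Khuri \cite{ahk} obtained a Penrose-type bound for hyperboloidal data. Harvie and Wang \cite{hw} proved a static uniqueness theorem and pointed to the toroidal inequality as a possibility. There is also a holographic argument \cite{eh}, and a proof for null shells in three-dimensional anti-de Sitter space \cite{bj}. We know of no earlier sharp inequality with angular momentum for the dilaton theories.

Here we prove that, for $-1<\omega<\infty$, the mass $M$, the angular momentum $J$ and the horizon length $A$ of arbitrary black hole initial data satisfy
\begin{equation}
M-vJ\;\geq\;\frac{\omega+2}{\omega+1}
\left(\frac{A}{2\pi}\sqrt{1-v^2}\right)^{\frac{2\omega+3}{\omega+2}}
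\qquad\mbox{for all } |v|<1. \label{main}
\end{equation}
The black hole of \cite{skl,sl} with angular velocity $v$ gives equality. For $\omega=-1$ we prove the sharp bound $M^2\geq J^2+(A/2\pi)^2$. The data may have any genus and any number of horizon components.

The proof borrows several ideas. The Jang deformation with a lapse function is due to Bray and Khuri \cite{bk}, and the penalty term to Schoen and Yau \cite{sy}. A graph deformation coupled to a second equation is also used in \cite{oai}. Our boundary identity is a static version of one of Wang and Yau \cite{wy}. The Laplace-type equation and its boundary conditions resemble those of spacetime harmonic functions \cite{hkk}. Parallel curves were applied to the same weighted curvature condition by Brendle and Hung \cite{bh}, in their proof of the Horowitz-Myers conjecture. We add two ingredients. The Jang graph is multivalued, and its period detects $J$. The lapse solves an eikonal equation built from a Hamilton-Jacobi function of the black hole, and this produces $A$ with the sharp constant.

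Section 2 gives the constraints and the known solutions. In section 3 we prove a quasilocal inequality valid for a general dilaton potential. Section 4 defines $M$ and $J$. The different values of $\omega$ are treated in section 5, and we conclude in section 6.

\section*{2. The Equations}

The action of \cite{skl} is
\begin{equation}
I=\frac1{2\pi}\int d^3x\sqrt{-g}\,e^{-2\phi}
\left(R-4\omega(\partial\phi)^2+4\lambda^2\right). \label{action}
\end{equation}
Put $\psi=-2\phi$. In terms of the Einstein metric $e^{2\psi}g$ the Lagrangian is, up to a divergence, $R-k(\partial\psi)^2+U$, with
\begin{equation}
k=\omega+2,\qquad U=4\lambda^2e^{-2\psi}.
\end{equation}

Initial data consist of a connected oriented surface $\Sigma$ and smooth fields $(\gamma,K,\psi,\Pi)$. Here $\gamma$ is induced by the Einstein metric, $K(Y,Z)=\langle D_Yn,Z\rangle$ with $n$ the future unit normal, and $\Pi=n(\psi)$. We write $\tau=\tr K$, and for a symmetric tensor $P$,
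\[
\hat P=P-(\tr P)\gamma,\qquad Q(P)=|P|^2-(\tr P)^2 .
\]
From now on $R$ is the scalar curvature of $\gamma$. The constraints are
\begin{equation}
2\mu=R-Q(K)-k\left(\Pi^2+|d\psi|^2\right)+U,\qquad
j=\dv\hat K-k\Pi\,d\psi . \label{con}
\end{equation}
In the theory (\ref{action}) one has $\mu=j=0$. We allow additional matter obeying the dominant energy condition $\mu\geq|j|$.

For a curve in $\Sigma$, let $T$ be the unit tangent, $s$ the arclength, $\nu$ the unit normal on the side of infinity, and $H=\langle\nabla_T\nu,T\rangle$. The null expansions are $H\pm K_{TT}$. We assume that $\Sigma$ has a compact nonempty inner boundary $\Gamma$ which is \emph{trapped}. By this we mean that on each component, for one choice of sign,
\begin{equation}
H\pm K_{TT}\leq0 . \label{trap}
\end{equation}

The \emph{horizon length} $A$ is the infimum of the $\gamma$-lengths of the finite unions of piecewise smooth closed curves that separate $\Gamma$ from infinity, $\Gamma$ itself included. This is the usual minimal enclosing area. In the original metric it is the length weighted by $e^{-2\phi}$, which measures the entropy.

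For $\omega>-1$ and for $\omega<-2$ define
\begin{equation}
p=\frac{2\omega+3}{\omega+1},\qquad\mbox{so that}\qquad k=\frac{p-1}{p-2},
\end{equation}
and choose the unit of length so that $4\lambda^2=p(p-1)$. This sets the constant $a^2$ of \cite{skl} equal to one. The black holes of \cite{skl,sl} are, in the original frame,
\begin{equation}
\begin{split}
g&=r^2(-dt^2+d\varphi^2)+\frac{b}{r^{p-2}}(\cosh\eta\,dt-\sinh\eta\,d\varphi)^2
+\frac{dr^2}{r^2-br^{2-p}},\\
e^\psi&=r^{p-2},
\end{split}\label{bh}
\end{equation}
with $b>0$ and $\varphi$ of period $2\pi$. The static solutions have $\eta=0$.

\section*{3. The general inequality}

In this section $k>0$ is any constant and $U(\psi)$ is any smooth function. Let $S(F,\psi)$ be smooth on $[0,\infty)\times\mathbb R$ and satisfy, for some constant $s_0$,
\begin{equation}
S\geq s_0>0,\qquad
\frac12SS_{,F}-\frac{(S_{,\psi})^2}{4kF}\geq FU\quad(F>0). \label{hj}
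\end{equation}
This Hamilton-Jacobi inequality is a finite temperature version of the superpotential condition for positive energy \cite{town}.

\medskip\noindent
{\bf Theorem 1.} {\it Let $\Omega$ be a compact connected oriented surface whose boundary consists of an outer circle $C$ and a nonempty trapped part $\Gamma$. Suppose that $\mu\geq|j|$ in $\Omega$ and $H\geq|K_{TT}|$ on $C$. Define $A$ using curves that separate $\Gamma$ from $C$. Then for all constants $F_0>0$ and $\eta\in\mathbb R$,}
\begin{equation}
s_0A\leq\oint_C\left[\cosh\eta\left(S(F_0,\psi)-2F_0\sqrt{H^2-K_{TT}^2}\right)
+2F_0\sinh\eta\,K_{T\nu}\right]ds . \label{ql}
\end{equation}

The proof occupies the rest of the section. On $C$ the normal $\nu$ points out of $\Omega$, and on $\Gamma$ it points into $\Omega$.

\subsection*{3.1 Two identities}

Given a smooth function $F>0$ and a smooth closed one-form $\alpha$, define
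\begin{equation}
\begin{gathered}
\bar\gamma=\gamma+F^2\alpha\otimes\alpha,\qquad X=F^2\alpha^\sharp,\qquad
N=\sqrt{F^2+|X|^2},\\
h=\frac{\mathcal L_X\gamma}{2N},\qquad P=K-h .
\end{gathered}\label{defs}
\end{equation}
Curvatures and measures with a bar refer to $\bar\gamma$. One has
\[
F\,d\overline{\vol}=N\,d\vol,\qquad
|d\psi|^2_{\bar\gamma}=|d\psi|^2-\frac{(X\psi)^2}{N^2}.
\]

Consider the auxiliary static spacetime $-F^2dt^2+\bar\gamma$. A local graph with $dt=\alpha$ has induced metric $\gamma$. Along it the Killing vector is $\xi=\partial_t=Nn-X$, so by Killing's equation its extrinsic curvature is $h$. Staticity gives $2G(\xi,n)=N\bar R$ for the Einstein tensor. The Gauss and Codazzi equations therefore read
\[
N\bar R=N\left(R-Q(h)\right)-2(\dv\hat h)(X).
\]
Insert the constraints (\ref{con}), and use
\[
Q(K)-Q(h)=Q(P)+2\langle\hat P,h\rangle,\qquad
\dv(\hat PX)=(\dv\hat P)(X)+N\langle\hat P,h\rangle .
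\]
The result is
\begin{equation}
\begin{split}
N\left(\bar R+U-k|d\psi|^2_{\bar\gamma}\right)={}&2\left(N\mu-j(X)\right)
+kN\left(\Pi-\frac{X\psi}{N}\right)^2\\
&+NQ(P)+2\,\dv(\hat PX).
\end{split}
\end{equation}
The first two terms on the right are nonnegative. In two dimensions $Q(P)\geq-\frac12(\tr P)^2$. Hence
\begin{equation}
N\bar R\geq N\left(k|d\psi|^2_{\bar\gamma}-U-\tfrac12(\tr P)^2\right)+2\,\dv(\hat PX). \label{bulk}
\end{equation}
Only the $\gamma$-trace of $P$ has to be controlled. This is why a semilinear equation can replace Jang's equation below.

Next take a curve in $\Omega$ and write
\[
\bar N=\sqrt{F^2+X_T^2},\qquad N=\bar N\cosh\vartheta,\qquad X_\nu=\bar N\sinh\vartheta .
\]
In the auxiliary spacetime put $\bar n=\cosh\vartheta\,n-\sinh\vartheta\,\nu$ and $\bar\nu=\cosh\vartheta\,\nu-\sinh\vartheta\,n$. Then $\xi=\bar N\bar n-X_TT$, so $\bar\nu$ is the unit normal of the cylinder swept out by the curve under the flow of $\xi$. Let $\mathcal B(Y,Z)=\langle D_Y\bar\nu,Z\rangle$ be the extrinsic curvature of this cylinder.

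The unit tangent of the cylinder orthogonal to $\xi$ is $\bar T=(\bar NT-X_T\bar n)/F$. Staticity gives $\mathcal B(\xi,\bar T)=0$ and $\mathcal B(\bar T,\bar T)=\bar H$. Since $T-(\bar N/F)\bar T$ is parallel to $\xi$, we have $d\bar s=(\bar N/F)\,ds$ and
\[
\bar N\bar H=\mathcal B(T,F\bar T)=\bar N\mathcal B(T,T)-X_T\mathcal B(T,\bar n).
\]
Differentiating $\bar\nu$ gives $\mathcal B(T,T)=H\cosh\vartheta-h_{TT}\sinh\vartheta$ and $\mathcal B(T,\bar n)=\vartheta_{,s}-h_{T\nu}$. Also $\hat P(X,\nu)=X_TP_{T\nu}-X_\nu P_{TT}$. Adding these, we find
\begin{equation}
\begin{gathered}
F\bar H\,d\bar s+\hat P(X,\nu)\,ds=\left(\mathcal H-X_T\vartheta_{,s}\right)ds,\\
\mathcal H\equiv NH-X_\nu K_{TT}+X_TK_{T\nu}.
\end{gathered}\label{bdry}
\end{equation}
On a closed curve with $X_T$ constant, the term in $\vartheta_{,s}$ integrates to zero.

\subsection*{3.2 Parallel curves}

We use the Fiala-Hartman inequality (\cite{fh}; see also section 2 of \cite{bh}). Let $\tilde\gamma$ be a smooth metric on $\Omega$, let $\rho$ be the distance to $C$, and let $\Omega_t=\{\rho\leq t\}$. For almost every $t<\min_\Gamma\rho$, the set $\{\rho=t\}$ is a finite union of piecewise smooth closed curves, and its length $\ell(t)$ obeys
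\begin{equation}
\ell(t)\leq\ell(0)+\int_0^t\left[2\pi\chi(\Omega_{t'})-\oint_C\tilde H\,d\tilde s
-\frac12\int_{\Omega_{t'}}\tilde R\,d\widetilde{\vol}\right]dt' . \label{fh}
\end{equation}
Each $\Omega_{t'}$ is connected and has at least two boundary components, so $\chi(\Omega_{t'})\leq0$.

Take $\tilde\gamma=V^2\bar\gamma$ with $V\geq s_0/2$ smooth. Let $0<\ep<F_0$, suppose that $\rho>F_0-\ep$ on $\Gamma$, and put $\tilde F=\max(\ep,F_0-\rho)$. The level curves separate $\Gamma$ from $C$, and $\bar\gamma\geq\gamma$. Thus $2\ell(t)\geq s_0A$. Letting $t\to F_0-\ep$ in (\ref{fh}) gives
\[
s_0A\leq2\oint_CV\,d\bar s-2(F_0-\ep)\oint_C\tilde H\,d\tilde s
-\int_\Omega(\tilde F-\ep)\tilde R\,d\widetilde{\vol}.
\]
Now substitute
\[
\tilde H\,d\tilde s=(\bar H+\bar\nu\ln V)\,d\bar s,\qquad
\tilde R\,d\widetilde{\vol}=(\bar R-2\bar\Delta\ln V)\,d\overline{\vol},
\]
and integrate the Laplacian by parts. The terms in $\bar\nu\ln V$ cancel. Finally use the Gauss-Bonnet theorem,
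\[
\int_\Omega\bar R\,d\overline{\vol}+2\oint_C\bar H\,d\bar s-2\oint_\Gamma\bar H\,d\bar s
=4\pi\chi(\Omega)\leq0 .
\]
We obtain
\begin{equation}
\begin{split}
s_0A\leq{}&2\oint_C(V-F_0\bar H)\,d\bar s+2\ep\oint_\Gamma\bar H\,d\bar s\\
&-\int_\Omega\left(\tilde F\bar R+2\langle d\tilde F,d\ln V\rangle_{\bar\gamma}\right)d\overline{\vol}.
\end{split}\label{par}
\end{equation}

\subsection*{3.3 The auxiliary system}

To combine (\ref{bulk}) with (\ref{par}) we need $\tilde F=F$, and we need $\tr P$ to vanish outside a negligible region.

Since $\Gamma$ is not empty, there are closed one-forms with any given period on $C$. After adding an exact form, we can fix a smooth closed $\alpha_0$ such that $\alpha_0(T)$ is constant on each boundary circle and
\[
\alpha_0(T)=-\frac{\sinh\eta}{F_0}\quad\mbox{on } C .
\]
For $0<\ep<F_0$ define
\begin{equation}
u_*=\frac2{s_0}\left(\ln\frac{F_0}{\ep}+F_0\max|\alpha_0|\right). \label{ustar}
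\end{equation}
Let $\zeta(u)$ be smooth and nondecreasing, with $\zeta=0$ for $|u|\leq u_*$ and $\zeta=\pm(1+\max|\tau|)$ for $\pm u\geq u_*+1$.

We look for functions $u$ and $F$ such that, with $\alpha=\alpha_0+du$ in (\ref{defs}),
\begin{gather}
\dv X=N\left(\tau+\zeta(u)\right),\qquad u|_C=0,\qquad u|_\Gamma=\pm(u_*+1), \label{ueq}\\
F=\max(\ep,F_0-\rho). \label{Feq}
\end{gather}
The sign on each component of $\Gamma$ is the one chosen in (\ref{trap}). The function $\rho$ is the distance to $C$ in the metric
\begin{equation}
\tilde\gamma=V^2\bar\gamma,\qquad V=\tfrac12S(F,\psi).
\end{equation}
Equation (\ref{ueq}) says that $\tr P=-\zeta(u)$. We now solve the system for fixed $\ep$.

First let $F$ be any H\"older continuous function with $\ep\leq F\leq F_0$, and consider (\ref{ueq}) alone. Its right side is bounded by a constant times $1+|du|$. A solution therefore satisfies a linear equation
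\[
\dv\left(F^2(\alpha_0+du)^\sharp\right)=\langle Y,du\rangle+f,
\]
where $Y$ and $f$ are bounded independently of $u$ and $F$. The weak maximum principle (\cite{gt}, Theorem 8.16) bounds $\max|u|$. The energy estimate then bounds $u$ in $W^{1,2}$. By Meyers' theorem \cite{mey}, solutions of the Dirichlet problem for a uniformly elliptic divergence form operator with bounded coefficients obey a $W^{1,q}$ estimate for some $q>2$, depending only on the domain and the ellipticity constants. Thus
\begin{equation}
\|u\|_{W^{1,q}}\leq c_\ep, \label{mey}
\end{equation}
where $q$ and $c_\ep$ do not depend on $F$. Put $\delta=1-2/q$.

For $F\in C^\delta$, the linear theory (\cite{gt}, Theorems 8.33 and 8.34) also bounds $u$ in $C^{1,\delta}$, in terms of $\|F\|_{C^\delta}$. These estimates are uniform when the source terms and the boundary values are multiplied by a parameter in $[0,1]$. The Leray-Schauder theorem then gives a weak solution $u\in C^{1,\delta}$.

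This solution is unique. Indeed, $N$ is Lipschitz in $du$ and $\zeta$ is nondecreasing. So the difference $w$ of two solutions satisfies $\dv(F^2\nabla w)=\langle Y,dw\rangle+fw$ with bounded coefficients and $f\geq0$, and it vanishes by the maximum principle.

With this $u$, the metric $\tilde\gamma$ is continuous. Its distance function $\rho$ is Lipschitz and is realized by minimizing paths, and $|d\rho|_{\tilde\gamma}=1$ almost everywhere. In particular $|d\rho|\leq V(1+F^2|\alpha|^2)^{1/2}$. By (\ref{mey}) and the Sobolev embedding, the function $F'=\max(\ep,F_0-\rho)$ satisfies $\|F'\|_{C^\delta}\leq\Lambda$, with $\Lambda$ independent of $F$. So $F\mapsto F'$ maps the set
\[
\{F:\ \ep\leq F\leq F_0,\ \|F\|_{C^\delta}\leq\Lambda\},
\]
which is convex and compact in $C^0$, to itself.

The map is continuous on this set. If $F_i\to F$ uniformly, the $C^{1,\delta}$ bound and uniqueness give $u_i\to u$ in $C^1$. The metrics then converge uniformly, and so do their distance functions. Schauder's fixed point theorem gives a solution of (\ref{ueq})--(\ref{Feq}). At the fixed point $F$ is Lipschitz. Hence $\Delta u$ is bounded and $u\in W^{2,4}$.

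\subsection*{3.4 Estimates}

Here $c$ denotes constants independent of $\ep$.

(i) \emph{Where $F>\ep$ one has $|u|\leq u_*$.} Join such a point to $C$ by a minimizing path $x(t)$, with $t$ the $\tilde\gamma$-arclength from $C$. Along it $F=F_0-t$. Since $V\geq s_0/2$,
\[
|\alpha(\dot x)|\leq\frac2{s_0(F_0-t)},\qquad|\dot x|\leq\frac2{s_0}.
\]
Integrating $du=\alpha-\alpha_0$ gives the bound (\ref{ustar}).

By continuity the bound holds wherever $\rho\leq F_0-\ep$. Three facts follow: $\zeta(u)=0$ where $F>\ep$; $F=\ep$ on the open set $\{|u|>u_*\}$; and $\rho>F_0-\ep$ on $\Gamma$.

(ii) \emph{For small $\ep$, $|u|\leq u_*+1$ everywhere.} Suppose $u$ has an interior maximum above $u_*+1$. Near that point $F=\ep$ and $u$ is $C^2$. At the point itself, (\ref{ueq}) gives
\[
\ep^2\,\dv\alpha_0^\sharp\geq\ep^2(\Delta u+\dv\alpha_0^\sharp)\geq N\geq\ep .
\]
This is impossible for small $\ep$. Minima are treated in the same way.

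(iii) \emph{On $\Gamma$ one has $\mathcal H\leq c\ep$.} By (ii), $\pm u$ attains its maximum on a component that carries the sign $\pm$. There $\pm\nu(u)\leq0$, and so $Z\equiv\mp X_\nu\geq-c\ep^2$. Also $F=\ep$ and $|X_T|\leq c\ep^2$, whence $|N-Z|\leq c\ep$. The claim follows from (\ref{trap}) and
\[
\mathcal H=Z(H\pm K_{TT})+(N-Z)H+X_TK_{T\nu}.
\]

(iv) \emph{The region $F=\ep$ is negligible.} Put $L=u_*+1$ and $E^2=\int_\Omega F^2|\alpha|^2d\vol$. Fix a smooth function $w$, independent of $\ep$, such that $u-Lw$ vanishes on $\partial\Omega$. Multiply (\ref{ueq}) by $u-Lw$, integrate, and use (ii):
\begin{align*}
E^2&=\int_\Omega\left[(\alpha_0+L\,dw)(X)-N(\tau+\zeta)(u-Lw)\right]d\vol\\
&\leq cL\int_\Omega N\,d\vol\leq cL(1+E).
\end{align*}
Hence $E\leq cL$. Since $N\leq F(1+F|\alpha|)$,
\begin{equation}
\int_{\{F=\ep\}}N\,d\vol\leq c\,\ep L . \label{floor}
\end{equation}
By (\ref{ustar}), $\ep L\to0$ as $\ep\to0$.

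\subsection*{3.5 End of the proof}

The solution need not be smooth, so we approximate it with $\ep$ held fixed. Choose smooth $F_i\to F$ in $W^{1,4}$ and smooth $u_i\to u$ in $W^{2,4}$, with the same boundary values as $F$ and $u$. Build $\bar\gamma_i$, $X_i$, $N_i$, $P_i$, $V_i$, $\rho_i$ and $\tilde F_i$ from them. Then $\bar\gamma_i$, $X_i$, $N_i$ and $V_i$ converge uniformly, $P_i\to P$ in $L^2$, and $\ln V_i\to\ln V$ in $W^{1,2}$.

The distances $\rho_i$ converge to $\rho$ uniformly, and weakly in $W^{1,2}$. Since $|d\rho_i|_{\tilde\gamma_i}=1=|d\rho|_{\tilde\gamma}$, the norms of their gradients converge too. The convergence in $W^{1,2}$ is therefore strong, and $\tilde F_i\to F$ uniformly and in $W^{1,2}$. It follows that
\[
\theta_i\equiv\tilde F_i/F_i\to1\quad\mbox{uniformly and in } W^{1,2}.
\]
By (i), for large $i$ we have $\rho_i>F_0-\ep$ on $\Gamma$, and $\theta_i=1$ on $\partial\Omega$.

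Apply (\ref{par}) to $\bar\gamma_i$ and $V_i$. Write $\tilde F_i\bar R_i\,d\overline{\vol}_i=\theta_iN_i\bar R_i\,d\vol$, insert (\ref{bulk}), and integrate the divergence by parts. The interior remainder $2\int\hat P_i(X_i,\nabla\theta_i)\,d\vol$ tends to zero. The boundary terms combine with those in $\bar H_i$ according to (\ref{bdry}), because $X_T$ is constant on each boundary circle. On $C$ one has $X_T=-F_0\sinh\eta$ and $d\bar s=\cosh\eta\,ds$. In the limit we get
\begin{equation}
s_0A\leq\oint_C(S\cosh\eta-2\mathcal H)\,ds+2\oint_\Gamma\mathcal H\,ds+\int_\Omega NW\,d\vol, \label{sum}
\end{equation}
where
\[
W=U+\tfrac12\zeta(u)^2-k|d\psi|^2_{\bar\gamma}-\frac2F\langle dF,d\ln V\rangle_{\bar\gamma}.
\]

Where $F>\ep$ we have $\zeta=0$, and $dF=\frac12Se$ almost everywhere, with $e$ a one-form of unit $\bar\gamma$-norm. Hence, by (\ref{hj}),
\begin{align*}
FW&=FU-kF|d\psi|^2_{\bar\gamma}-\tfrac12SS_{,F}-S_{,\psi}\langle e,d\psi\rangle_{\bar\gamma}\\
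&\leq-kF\left|d\psi+\frac{S_{,\psi}}{2kF}\,e\right|^2_{\bar\gamma}\leq0 .
\end{align*}
Where $F=\ep$ we have $dF=0$ almost everywhere, so $W\leq c$. By (iii) and (\ref{floor}), the last two terms of (\ref{sum}) add up to at most $c\,\ep L$.

Finally, on $C$,
\begin{align*}
\mathcal H&=F_0\cosh\eta\,(H\cosh\vartheta-K_{TT}\sinh\vartheta)-F_0\sinh\eta\,K_{T\nu}\\
&\geq F_0\cosh\eta\sqrt{H^2-K_{TT}^2}-F_0\sinh\eta\,K_{T\nu}.
\end{align*}
This lower bound does not involve the solution of the auxiliary system. Letting $\ep\to0$ proves Theorem 1.

\section*{4. The mass and the angular momentum}

We return to the theory (\ref{action}), with $\omega>-1$ or $\omega<-2$. Suppose that $\Sigma$ is exhausted, as $r\to\infty$, by compact connected domains bounded by $\Gamma$ and a circle $C_r$. We require, uniformly on $C_r$,
\begin{equation}
\begin{aligned}
e^\psi&=r^{p-2}(1+o(1)),&\qquad|C_r|&=2\pi r^{p-1}(1+o(1)),\\
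e^\psi H&=p-1+o(1),& e^\psi K_{TT}&=o(r^{-p/2}).
\end{aligned}\label{fall}
\end{equation}
The mass and the angular momentum are the Brown-York charges \cite{by}, with the $b=0$ background subtracted:
\begin{equation}
\begin{split}
M&=\lim_{r\to\infty}\frac{r^{p-1}}\pi\oint_{C_r}\left[(p-1)e^{-\psi}-H\right]ds,\\
J&=-\lim_{r\to\infty}\frac{r^{p-1}}\pi\oint_{C_r}K_{T\nu}\,ds .
\end{split}\label{MJ}
\end{equation}
We assume that these limits exist. This is the case, and (\ref{fall}) holds, when the data approach the background through an expansion that starts at relative order $r^{-p}$, as in (\ref{bh}), with coefficients depending arbitrarily on $\varphi$.

On a slice of constant $t$ of the black hole (\ref{bh}) one finds
\[
\gamma=\frac{r^{2p-4}dr^2}{r^2-br^{2-p}}+B^2d\varphi^2,\qquad
B^2=r^{2p-2}+b\sinh^2\!\eta\;r^{p-2},
\]
\[
H=r^{2-p}\sqrt{r^2-br^{2-p}}\;\frac{B_{,r}}B,\qquad K_{TT}=0,\qquad
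K_{T\nu}=-\frac{pb\sinh\eta\cosh\eta}{2B^2}.
\]
Then (\ref{MJ}) gives
\begin{equation}
M=b\left(p-1+p\sinh^2\!\eta\right),\qquad J=pb\sinh\eta\cosh\eta . \label{MJbh}
\end{equation}
These are the Regge-Teitelboim values computed in \cite{skl,sl}.

The slice is smooth up to the circle $r=b^{1/p}$, where $H=K_{TT}=0$, so this circle is a trapped boundary. For $\omega>-1$ the function $B$ is increasing. No enclosing curve is then shorter than the boundary, and
\begin{equation}
A=2\pi\,b^{(p-1)/p}\cosh\eta . \label{Abh}
\end{equation}

\section*{5. The Penrose inequality for the different values of $\omega$}

\subsection*{5.1 $-1<\omega<+\infty$}

Here $p>2$. Take $S=\sigma(f)$ with $f=Fe^{-\psi}$, where $\sigma$ is defined parametrically by
\begin{equation}
f^2=y^2-y^{2-p},\qquad\sigma=2(p-1)y-(p-2)y^{1-p},\qquad y\geq1 . \label{sigma}
\end{equation}
This choice is read off from the static black hole with $b=1$. There $y=r$, $F$ is the Einstein frame lapse, and $\sigma=2|dF|$.

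Both $f^2$ and $\sigma$ have positive derivative in $y$. So $\sigma$ is smooth on $[0,\infty)$, and $\sigma\geq\sigma(0)=p$. Differentiation gives $\sigma'=2(p-1)f/y$. Therefore
\begin{align*}
F\left(\frac12SS_{,F}-\frac{(S_{,\psi})^2}{4kF}\right)
&=\frac12f\sigma\sigma'-\frac{f^2\sigma'^2}{4k}\\
&=(p-1)f^2\left[\frac\sigma y-(p-2)\frac{f^2}{y^2}\right]=p(p-1)f^2=F^2U .
\end{align*}
Thus (\ref{hj}) holds, with $s_0=p$. For large $f$, (\ref{sigma}) gives
\begin{equation}
\sigma(f)=2(p-1)f+f^{1-p}(1+o(1)). \label{large}
\end{equation}

Apply Theorem 1 on $C_r$ with $F_0=\beta r^{p-1}$, where $\beta>0$ is fixed. The horizon length of the truncated domain is at least $A$. By (\ref{fall}), $H>|K_{TT}|$ for large $r$, and replacing the square root in (\ref{ql}) by $H$ changes the integral by $o(1)$. Moreover $f=\beta r(1+o(1))$ on $C_r$, and
\[
S-2F_0H=\left[\sigma(f)-2(p-1)f\right]+2F_0\left[(p-1)e^{-\psi}-H\right].
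\]
Using (\ref{MJ}) and (\ref{large}), the limit $r\to\infty$ yields
\begin{equation}
p\,\frac A{2\pi}\leq\cosh\eta\left[\beta(M-vJ)+\beta^{1-p}\right],\qquad v=\tanh\eta .
\end{equation}
Letting $\beta\to\infty$ shows that $M-vJ\geq0$. The infimum of the bracket over $\beta$ is $p\,[(M-vJ)/(p-1)]^{(p-1)/p}$. We have proved the main result.

\medskip\noindent
{\bf Theorem 2.} {\it Let $-1<\omega<\infty$. Initial data with $\mu\geq|j|$, a nonempty trapped inner boundary and the asymptotics of section 4 satisfy}
\begin{equation}
M-vJ\geq(p-1)\left(\frac A{2\pi}\sqrt{1-v^2}\right)^{p/(p-1)}
\qquad\mbox{\it for all }|v|<1 . \label{thm2}
\end{equation}

This is (\ref{main}). By (\ref{MJbh}) and (\ref{Abh}), both sides equal $(p-1)b$ for the black hole (\ref{bh}) with $\tanh\eta=v$. The inequality is therefore sharp for every $v$.

It can be restated as a comparison of masses. At fixed $A>0$ the angular momentum of the black holes (\ref{bh}) is
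\[
J=p\left(\frac A{2\pi}\right)^{p/(p-1)}\sinh\eta\,(\cosh\eta)^{-1/(p-1)}.
\]
Since $p>2$, this increases from $-\infty$ to $+\infty$ with $\eta$. So exactly one of them has the same $A$ and $J$ as the given data. Choosing its value of $v$ in (\ref{thm2}) gives
\[
M\geq b\left(p-1+p\sinh^2\!\eta\right),
\]
and the right side is the mass of that black hole.

\subsection*{5.2 $\omega=0$ and higher dimensions}

Let $p\geq3$ be an integer, so that $\omega=(3-p)/(p-2)$. Then (\ref{action}) is the reduction of General Relativity in $p+1$ dimensions, with cosmological constant $-p(p-1)/2$, on metrics
\[
g+e^{2\psi/(p-2)}\left(dz_1^2+\dots+dz_{p-2}^2\right)
\]
with periodic $z_i$ \cite{lem,ks}. Here $A$ is the horizon area per unit coordinate volume of the $z_i$, and $J$ is the linear momentum along $\varphi$.

Theorem 2 thus gives the sharp spacetime Penrose inequality with momentum for toroidal anti-de Sitter data of this form, in every dimension. The dependence on the two remaining spatial coordinates is arbitrary, and boosted black branes give equality. In four dimensions, where $\omega=0$, only one Killing vector is assumed, and the inequality reads
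\begin{equation}
M-vJ\geq2\left(\frac A{2\pi}\right)^{3/2}(1-v^2)^{3/4}.
\end{equation}

\subsection*{5.3 $\omega=-1$}

For the string action choose units with $4\lambda^2=1$, so that $k=1$ and $U=e^{-2\psi}$. The black hole discussed in \cite{skl} is the product of the two-dimensional black hole \cite{wit} with a circle. After a boost it reads
\begin{equation}
g=-dt^2+d\varphi^2+\frac br(\cosh\eta\,dt-\sinh\eta\,d\varphi)^2+\frac{dr^2}{r^2-br},
\qquad e^\psi=r . \label{string}
\end{equation}
In place of (\ref{fall}) we require
\begin{equation}
\begin{aligned}
re^{-\psi}&=1+o(r^{-1/2}),&\qquad|C_r|&=O(r),\\
e^\psi H&=1+o(1),& e^\psi K_{TT}&=o(r^{-1/2}).
\end{aligned}\label{fall2}
\end{equation}
The charges are
\[
M=\lim_{r\to\infty}\frac r\pi\oint_{C_r}(e^{-\psi}-H)\,ds,\qquad
J=-\lim_{r\to\infty}\frac r\pi\oint_{C_r}K_{T\nu}\,ds ,
\]
and we again assume that the limits exist.

The function $S=1+F^2e^{-2\psi}$ satisfies (\ref{hj}) with $s_0=1$. Take $F_0=r$ on $C_r$. Then
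\[
S-2F_0H=(1-re^{-\psi})^2+2r(e^{-\psi}-H).
\]
By (\ref{fall2}), the first term and the correction from $K_{TT}$ do not contribute to (\ref{ql}) as $r\to\infty$. So $A/2\pi\leq M\cosh\eta-J\sinh\eta$ for all $\eta$. Optimizing over $\eta$ gives the following.

\medskip\noindent
{\bf Theorem 3.} {\it Let $\omega=-1$. Initial data with $\mu\geq|j|$, a nonempty trapped inner boundary and the above asymptotics satisfy}
\begin{equation}
M\geq\sqrt{J^2+\left(\frac A{2\pi}\right)^2}.
\end{equation}

For (\ref{string}) one finds $M=b\cosh^2\!\eta$, $J=b\sinh\eta\cosh\eta$ and $A=2\pi b\cosh\eta$, so this inequality is also sharp.

\subsection*{5.4 $-\infty<\omega<-2$}

The static black holes of \cite{skl} have positive mass in this range too, but now $1<p<2$ and $k<0$. Take $K=\Pi=0$ and
\[
\gamma=\frac{e^{2\psi}dr^2}{r^2-m(r)r^{2-p}}+r^{2p-2}d\varphi^2,\qquad
\psi=(p-2)\ln r+z(r),\qquad r\geq b^{1/p},
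\]
where $z$ is smooth, nonzero and compactly supported in $r>b^{1/p}$. The constraints with $\mu=j=0$ reduce to the linear equation
\begin{equation}
m_{,r}=\frac{r\,(r^p-m)}{p-2}\,(z_{,r})^2 .
\end{equation}
Solve it with $m(b^{1/p})=b$. Then $r^p-m>0$ for $r>b^{1/p}$. Hence $m$ is nonincreasing, and $m(\infty)<b$.

These data have a trapped boundary with $A=2\pi b^{(p-1)/p}$, and $J=0$. Their mass is $M=(p-1)m(\infty)<(p-1)b$. So (\ref{main}) fails for every $\omega<-2$, even for circularly symmetric data without matter.

\section*{6. Conclusions}

For all $\omega\geq-1$, the mass formula of the black holes found by S\'a, Kleber and Lemos, and of their rotating extensions, is the sharp lower bound for the mass of any black hole initial data with the same asymptotics, horizon length and angular momentum. Any further black hole of these theories that contains such data, whether stationary or not, is at least as heavy. The bound comes from the quasilocal inequality (\ref{ql}), which applies to any dilaton potential for which (\ref{hj}) can be solved.

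We have shown that equality is attained, but we have not classified all the data that attain it. The range $-2\leq\omega<-1$, where the solutions of \cite{skl} have a different asymptotic structure, has not been treated. In more than three spacetime dimensions our argument needs the Killing vectors of section 5.2, since both (\ref{bulk}) and (\ref{fh}) rely on the slice being two-dimensional.

\end{document}
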